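\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\title{\Large\textbf{SUMS AND PRODUCTS OF PRESCRIBED LENGTHS\\ FROM AN INFINITE SEQUENCE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that, given any two lengths for sums and any two lengths for products, the naturals can be finitely coloured so that no infinite sequence has those sums monochromatic and those products monochromatic, even if the sums and the products may have different colours. It follows that no non-principal ultrafilter on the naturals has finite order under both addition and multiplication, which answers a question of Griffin. We also show that the sums of $k$ terms and the products of $m$ terms cannot always be given the same colour, for any $k,m\geq2$. Together these results determine exactly which lengths can be prescribed, in the naturals and in every finitely generated subring of $\C$.
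\end{abstract}

\section{Introduction}

By the Finite Sums Theorem \cite{FST}, every finite colouring of the naturals admits an infinite sequence whose finite sums share a colour. The same is true with products in place of sums. How much of these two statements can hold for a single sequence?

Let us call a sum of $k$ distinct terms of a sequence a \emph{$k$-sum}, and define an \emph{$m$-product} likewise. Hindman \cite{H} found a finite colouring in which no sequence has all its $2$-sums and $2$-products of one colour. Shorter proofs have been given by Hindman, Ivan and Leader \cite{HIL} and by Di Nasso, Luperi Baglini, Mamino, Mennuni and Ragosta \cite{RW}. It follows from work of Smith \cite{S} that, for each $k\geq2$, there is a colouring in which no sequence has its $k$-sums and \emph{all} its finite products of one colour.

Each of these colourings distinguishes a sum from a product. Griffin \cite{G} recently studied what happens `in parallel', when the sums and the products may lie in different colour classes. He showed that for each $n$ there is always a sequence whose finite sums are monochromatic and whose $m$-products have a colour $c_m$ depending only on $m$, for $m\leq n$. He also proved the corresponding result with the operations exchanged. This leaves open whether two prescribed colours $c_m$ can be made equal. In particular, he asked \cite[Question 1.4]{G} whether there is an additively idempotent ultrafilter $u$ on $\N$ with $u^n=u^{n+1}$ for some $n$. The question is a real one, since Zelenyuk \cite{Z} has shown that $\beta\N$ has non-idempotent elements of finite order.

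We prove that the answer is no. In fact, for any $k<l$ and any $m<n$, there is a finite colouring of $\N$ such that no sequence has its $k$-sums and $l$-sums in one class and its $m$-products and $n$-products in one class. Thus no non-principal ultrafilter has finite order under both operations. We also prove that for any $k,m\geq2$ there is a finite colouring that prevents the $k$-sums and the $m$-products from sharing a colour. This contains the results of Hindman and Smith stated above. The two theorems combine to give a complete answer (Theorem~\ref{main}): the only lengths that can be prescribed are those that come from the Finite Sums Theorem and Ramsey's theorem.

All of this remains true in any finitely generated subring of $\C$. For the rings $\Z[1/D]$, it was shown in \cite{HIL} that one can prevent \emph{all} finite sums and products from being monochromatic, and that one can prevent this for pairwise sums and products if the sequence is bounded. Our results remove the boundedness condition, although our colouring, unlike that of \cite{HIL}, depends on $D$.

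The proofs use a technique from \cite{HIL}. One records the position of the last non-zero digit of a number and also the size of that number, and then examines the digits of these two quantities. The new point is a dichotomy. We compare the two quantities for the terms of the sequence. If the comparison goes one way then a colouring can count the summands in a sum, and if it goes the other way then a colouring can count the factors in a product.

Section 2 contains the lemmas, including the two counting arguments, and Section 3 gives the colourings. In Section 4 we pass to finitely generated rings and state the main result. Section 5 deals with ultrafilters. There we also give a short disproof of \cite[Conjecture 1.3]{G}.

We write $\N=\{1,2,\ldots\}$. Sequences are infinite and, unless we say otherwise, injective. The terms of a sum or product are always listed in the order in which they occur in the sequence, so that we may speak of the first and the last term. A $1$-sum or $1$-product is just a term.

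It is worth remarking that the picture changes once we stop asking for a single infinite sequence. Alweiss \cite{A} showed that every finite colouring of $\Q$ has arbitrarily large finite sets with monochromatic sums and products, and a proof for $\N$ has been announced in \cite{O}. Zhang and Zhuge \cite{ZZ} showed that every finite colouring of $\N$ has infinite sets $B$ and $C$ with $(B+C)\cup BC$ monochromatic.

\section{Some lemmas about digits and sizes}

In this section and the next, $N\geq2$ is a fixed upper bound for the lengths under consideration, $p>N$ is a prime, and $R$ is a countable subring of the $p$-adic integers $\Z_p$. A reader interested only in the naturals may take $R=\Z$.

For non-zero $a\in\Z_p$, let $e(a)$ be the position of the last non-zero digit of $a$ in base $p$, that is, its $p$-adic valuation. Let $d(a)$ be that digit, viewed modulo $p$. For example, the number written $43200$ in base $5$ has $e=2$ and $d=2$. We set $e(0)=\infty$ and $d(0)=0$. Our first lemma is the usual application of Rado's colouring $d$.

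\begin{lemma}\label{digit}
Let $1\leq k<l\leq N$, and let $(a_i)$ be a sequence in $\Z_p$, not necessarily injective. If $d$ takes a single value on all its $k$-sums and $l$-sums, then $e(a_i)\to\infty$.
\end{lemma}
\begin{proof}
Otherwise infinitely many terms have the same finite value of $e$ and the same value $\delta\neq0$ of $d$. A $k$-sum of these terms has last digit $k\delta$, and an $l$-sum has last digit $l\delta$. These differ modulo $p$.
\end{proof}

A \emph{size} on $R$ is a function $h:R\setminus\{0\}\to\R$ such that $h(xy)=h(x)+h(y)$. We say that a sequence $(x_i)$ \emph{escapes} (for $h$) if $h(x_i)\to\infty$ and
\[
h(y+x_i)-h(x_i)\to0\quad\text{for every }y\in R.
\]
For example, every sequence in $\Z$ escapes for the size $\log|x|$. We fix a size $h$ until the end of Section 3, and write $s(x)$ for the integer nearest to $h(x)$, rounding halves up. In all our colourings $0$ has a colour of its own.

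We would like $s$ to behave exactly as $h$ behaves approximately. So call an escaping sequence \emph{regular} if $s(x_i)>0$ for all $i$, all its finite sums are non-zero, and
\begin{align*}
s(x_{i_1}+\cdots+x_{i_j})&=s(x_{i_j})&&\text{for all }j,\\
s(x_{i_1}\cdots x_{i_j})&=s(x_{i_1})+\cdots+s(x_{i_j})&&\text{for all }j\leq N,
\end{align*}
whenever $i_1<\cdots<i_j$. Any subsequence of a regular sequence is regular.

\begin{lemma}\label{regular}
Let $1\leq m<n\leq N$. There is a finite colouring $\rho_{m,n}$ of $R$ such that an escaping sequence has a regular subsequence in each of the following cases:
\begin{enumerate}
\item[(i)] its $m$-products and $n$-products all have the same colour;
\item[(ii)] $m=1$, and for some $k$ its $k$-sums and $n$-products all have the same colour.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide $\R/\Z$ into $10N$ equal arcs, and colour $x\neq0$ by the arc that contains $h(x)/(n-m)$. By passing to a subsequence, we may assume that $h(x_j)>1$ for all $j$ and that $h(x_j)/(n-m)$ converges in $\R/\Z$, to $\tau$ say. We may also assume that whenever $y$ is a sum of terms that come before $x_j$, we have $y+x_j\neq0$ and
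\begin{equation}\label{close}
|h(y+x_j)-h(x_j)|<\frac1{5j}.
\end{equation}

Consider $h(z)/(n-m)$, where $z$ is built from terms far along the sequence. It is close to $m\tau$ if $z$ is an $m$-product, close to $n\tau$ if $z$ is an $n$-product, and close to $\tau$ if $z$ is a sum. So in either case $m\tau$ and $n\tau$ lie in the closure of one arc, and $(n-m)\tau$ is within $1/(10N)$ of $0$.

Now $h(x_j)$ tends to $(n-m)\tau$ in $\R/\Z$. After discarding finitely many terms, we therefore have $|h(x_j)-s(x_j)|<1/(5N)$ for all $j$. This gives the formula for products of at most $N$ terms. Together with \eqref{close}, it also gives the formula for sums.
\end{proof}

We come to the two counting lemmas. In each of them we compare $e(x)$ with $e(s(x))$. The idea of the first is that a sum inherits $s$ from its last term, so that $e(s(z))$ can tell us where to cut $z$ in order to remove that term.

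\begin{lemma}\label{sums}
There is a function $\sigma:R\to\{0,1,2,\ldots,\infty\}$ with the following property. Let $(x_i)$ be a regular sequence such that $e(s(x_i))\to\infty$ and $e(x_i)\geq e(s(x_i))$ for all $i$. Then it has a subsequence for which $\sigma(z)=j$ for every $j$ and every $j$-sum $z$.
\end{lemma}
\begin{proof}
Enumerate $R$, starting with $0$. If $x\neq0$ and $s(x)\neq0$, let $T(x)$ be the earliest element of $R$ that is congruent to $x$ modulo $p^{e(s(x))}\Z_p$. Otherwise let $T(x)=0$. Define $\sigma(x)$ to be the least $j\geq0$ with $T^j(x)=0$, or $\infty$ if there is no such $j$.

Any given $y\in R$ is the earliest element of its class modulo $p^b\Z_p$ once $b$ is large enough. So, by passing to a subsequence, we may assume that this holds with $b=e(s(x_i))$ whenever $y$ is $0$ or a sum of terms that come before $x_i$. For such a $y$ we have $s(y+x_i)=s(x_i)$. Also $y+x_i\equiv y$ modulo $p^b\Z_p$, because $e(x_i)\geq b$. Hence $T(y+x_i)=y$.

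Thus $T$ removes the last term of a sum. Since no non-empty sum is zero, $\sigma$ counts the terms.
\end{proof}

For products we look at how the digits of $e(z)$ and $s(z)$ are interleaved. The colouring in \cite[Lemma 1]{HIL} detects whether or not there is any such interleaving; we count how often it happens.

\begin{lemma}\label{products}
There is a function $\pi:R\to\{0,1,2,\ldots\}$ with the following property. Let $(x_i)$ be a regular sequence such that $e(e(x_i))\to\infty$ and $0<e(x_i)<e(s(x_i))$ for all $i$. Then it has a subsequence for which $\pi(z)=j$ for every $j\leq N$ and every $j$-product $z$.
\end{lemma}
\begin{proof}
For a non-negative integer $a$, let $\operatorname{supp}a$ be the set of positions of its non-zero digits in base $p$. If $x\neq0$ and $s(x)>0$, let $\pi(x)$ be the number of pairs $a<b$ such that $a\in\operatorname{supp}e(x)$, $b\in\operatorname{supp}s(x)$, and neither support has an element strictly between $a$ and $b$. Otherwise let $\pi(x)=0$.

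Write $U_i=\operatorname{supp}e(x_i)$ and $W_i=\operatorname{supp}s(x_i)$. Both sets are non-empty, and
\[
\max U_i<e(x_i)<e(s(x_i))=\min W_i.
\]
Since $\min U_i=e(e(x_i))$ tends to infinity, we may pass to a subsequence with $\max W_i<\min U_{i+1}$ for all $i$.

If $z=x_{i_1}\cdots x_{i_j}$ with $j\leq N$, then $e(z)$ is the sum of the $e(x_{i_t})$ and $s(z)$ is the sum of the $s(x_{i_t})$. Neither sum involves a carry. So the two supports consist of the blocks $U_{i_1},W_{i_1},\ldots,U_{i_j},W_{i_j}$, in that order, and $\pi(z)=j$.
\end{proof}

\section{Colouring the naturals}

We state the two theorems of this section for escaping sequences in $R$. With $R=\Z$ and $h(x)=\log|x|$ they apply to every sequence of naturals. We start with the problem in parallel.

\begin{theorem}\label{parallel}
Let $1\leq k<l\leq N$ and $1\leq m<n\leq N$. There is a finite colouring of $R$ such that no escaping sequence has its $k$-sums and $l$-sums all of one colour and its $m$-products and $n$-products all of one (possibly different) colour.
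\end{theorem}
\begin{proof}
We colour $x\neq0$ by recording
\[
\rho_{m,n}(x),\qquad d(x),\qquad d(e(x)),\qquad d(s(x)),
\]
together with whether or not $\sigma(x)=k$ and whether or not $\pi(x)=m$.

Suppose that $(x_i)$ is an escaping sequence of the forbidden kind. By Lemma~\ref{regular} we may assume that it is regular. Lemma~\ref{digit}, applied to $(x_i)$ with the lengths $k$ and $l$, shows that $e(x_i)\to\infty$. In particular we may assume that $e(x_i)>0$ for all $i$.

Both $e$ and $s$ turn products of at most $N$ terms into sums. So we may also apply Lemma~\ref{digit} to the sequences $(e(x_i))$ and $(s(x_i))$, with the lengths $m$ and $n$. This gives
\[
e(e(x_i))\to\infty\qquad\text{and}\qquad e(s(x_i))\to\infty.
\]

By passing to a subsequence, we may assume either that $e(x_i)\geq e(s(x_i))$ for all $i$ or that $e(x_i)<e(s(x_i))$ for all $i$. In the first case, Lemma~\ref{sums} gives a $k$-sum with $\sigma=k$ and an $l$-sum with $\sigma=l$. In the second case, Lemma~\ref{products} gives an $m$-product with $\pi=m$ and an $n$-product with $\pi=n$. Each case is a contradiction.
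\end{proof}

In the next theorem we have only one length of sum, so Lemma~\ref{digit} does not apply to the terms themselves. Most of the work goes into ruling out the possibility that the terms cluster at a non-zero solution of $k\xi=\xi^m$.

\begin{theorem}\label{joint}
Let $2\leq k\leq N$ and $2\leq m\leq N$. There is a finite colouring of $R$ such that no escaping sequence has its $k$-sums and $m$-products all of the same colour.
\end{theorem}
\begin{proof}
Let $\Xi$ be the finite, possibly empty, set of solutions of $\xi^{m-1}=k$ in $\Z_p$. We colour $x\neq0$ by recording
\[
\rho_{1,m}(x),\qquad x\bmod p,\qquad d(e(x)),\qquad d(s(x)),\qquad d(x-k\xi)\ \text{ for each }\xi\in\Xi,
\]
together with whether or not $e(x)<e(s(x))$.

Suppose that $(x_i)$ is an escaping sequence of the forbidden kind. By Lemma~\ref{regular} we may assume that it is regular. For $i\geq k$, the number $s(x_i)$ is the value of $s$ at a $k$-sum. Also, every $m$-sum of these numbers is the value of $s$ at an $m$-product. Hence Lemma~\ref{digit}, with the lengths $1$ and $m$, shows that $e(s(x_i))\to\infty$.

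We may assume that all the terms are congruent modulo $p$, to $r$ say. Then $kr\equiv r^m$. Suppose first that $r\not\equiv0$. Since $p$ does not divide $m-1$, Hensel's lemma gives a $\xi\in\Xi$ with $\xi\equiv r$. Write $x_i=\xi+y_i$, so that $e(y_i)\geq1$. By passing to a subsequence, we may assume that the $y_i$ all have the same last digit $\delta\neq0$, and that $e(y_i)$ is either constant or strictly increasing. We have
\begin{align*}
x_1+\cdots+x_k-k\xi&=y_1+\cdots+y_k,\\
x_1\cdots x_m-k\xi&=k(y_1+\cdots+y_m)+E,
\end{align*}
where $E$ is a sum of multiples of products $y_iy_j$, so that $e(E)>e(y_1)$. If $e(y_i)$ is constant, then these two numbers have last digits $k\delta$ and $km\delta$. If it is strictly increasing, then they have last digits $\delta$ and $k\delta$. As $2\leq k,m<p$, the digits differ in both cases, which is a contradiction.

So $r\equiv0$. If $e(x_i)$ does not tend to infinity, then infinitely many terms have the same value $a\geq1$ of $e$ and the same last digit. A $k$-sum of these terms has $e=a$, and an $m$-product has $e=ma$. This is impossible, because $d(a)\neq d(ma)$.

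We now know that the finite numbers $e(x_i)$ and $e(s(x_i))$ both tend to infinity. So we may assume that
\[
\max\{e(x_i),e(s(x_i))\}<\min\{e(x_{i+1}),e(s(x_{i+1}))\}\quad\text{for all }i.
\]
For $z=x_1+\cdots+x_k$ we then have
\[
e(z)=e(x_1)<e(s(x_k))=e(s(z)),
\]
whereas for $z=x_1\cdots x_m$ we have
\[
e(z)\geq e(x_m)>e(s(x_1))=e(s(z)).
\]
So this sum and this product have different colours, a contradiction.
\end{proof}

\section{Finitely generated rings}

To apply these theorems to a finitely generated subring $R$ of $\C$, we need an embedding into $\Z_p$ and a good supply of sizes. The embedding comes from a theorem of Cassels \cite{C}: if $K$ is a finitely generated field of characteristic zero, and finitely many non-zero elements of $K$ are given, then for infinitely many primes $p$ there is an embedding of $K$ into $\Q_p$ that takes these elements to units of $\Z_p$. Applying this to the generators of $R$, we see that $R$ embeds in $\Z_p$ for arbitrarily large $p$.

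For $\Z[1/D]$, the sizes we want are the logarithms of the real absolute value and of the $q$-adic absolute values for the primes $q$ dividing $D$. When $R$ has transcendental elements, we replace the real absolute value by the Mahler measure. For a non-zero $f\in\C[t_1,\ldots,t_r]$, this is the positive number $M(f)$ whose logarithm is the average of $\log|f|$ over the torus $|t_1|=\cdots=|t_r|=1$. Clearly $M(fg)=M(f)M(g)$. We use the fact, due to Boyd \cite{B}, that $M$ is a continuous function of the coefficients on polynomials of bounded degree.

\begin{lemma}\label{sizes}
Let $R$ be a finitely generated subring of $\C$. There are finitely many sizes on $R$ such that every sequence in $R$ has a subsequence that escapes for one of them.
\end{lemma}
\begin{proof}
Let $K$ be the field of fractions of $R$. Let $F$ be the number field consisting of the algebraic numbers in $K$, and let $\mathcal O$ be its ring of integers. By Noether normalisation, there are algebraically independent $t_1,\ldots,t_r\in K$ and a $D\in\N$ such that every element of $R$ is integral over
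\[
A=\mathcal O[1/D][t_1,\ldots,t_r].
\]
Let $L=F(t_1,\ldots,t_r)$, and choose a basis $\omega_1,\ldots,\omega_\nu$ for $K$ over $L$ that is integral over $A$. Write $\operatorname{Tr}$ and $\operatorname{Nm}$ for the trace and norm from $K$ to $L$. The map
\[
\Phi(x)=\big(\operatorname{Tr}(\omega_1x),\ldots,\operatorname{Tr}(\omega_\nu x)\big)
\]
is injective and $F$-linear. Since $A$ is integrally closed, we have $\Phi(R)\subset A^\nu$ and $\operatorname{Nm}(R)\subset A$.

Consider the following non-archimedean absolute values on $L$, each specified by its values on polynomials. One is $2^{\deg f}$. The others, one for each prime of $F$ dividing $D$, are given by the largest absolute value at that prime of a coefficient of $f$. Each has finitely many extensions to $K$, and the logarithms of these extensions are our sizes of the first kind. The sizes of the second kind are the functions
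\[
h_\iota(x)=\log M(\iota\operatorname{Nm}x),
\]
one for each embedding $\iota:F\to\C$.

Let $(x_i)$ be a sequence in $R$. If some size of the first kind is unbounded above on it, then a subsequence escapes, by the ultrametric inequality. So suppose that they are all bounded above. A trace is a sum of conjugates, so the entries of the $\Phi(x_i)$ are polynomials of bounded degree, with coefficients in $D^{-c}\mathcal O$ for some fixed $c$. The $\Phi(x_i)$ are distinct, and only finitely many elements of $\mathcal O$ have all their conjugates below a given bound. By passing to a subsequence, we may therefore assume that for some $\iota$ the vector of coefficients of $\iota\Phi(x_i)$ tends to infinity.

We claim that this subsequence escapes for $h_\iota$. Let $y\in R$, and let $V$ be the $F$-span of $y$ and the $x_i$. This space is finite-dimensional, and $x_i$ tends to infinity in $V_\C=V\otimes_{F,\iota}\C$. The norm extends to a homogeneous polynomial map of degree $\nu$ from $V_\C$ to a space of complex polynomials of bounded degree.

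This map vanishes only at $0$. Indeed, $K\otimes_{F,\iota}\C$ is a domain, because $F$ is algebraically closed in $K$. So its localisation $K\otimes_L\C(t_1,\ldots,t_r)$ is a field, and our map is a restriction of the norm of that field over $\C(t_1,\ldots,t_r)$.

It follows that $H(z)=\log M(\operatorname{Nm}z)$ is a continuous real function on $V_\C\setminus\{0\}$, and that $H(\lambda z)=H(z)+\nu\log|\lambda|$ for $\lambda\neq0$. Fix a norm $\|\cdot\|$ on $V_\C$. Since $H$ is bounded on the unit sphere, $H(x_i)\to\infty$. Since $H$ is uniformly continuous near the unit sphere,
\[
H(y+x_i)-H(x_i)=H\Big(\frac{y+x_i}{\|x_i\|}\Big)-H\Big(\frac{x_i}{\|x_i\|}\Big)\to0.
\]
As $H$ agrees with $h_\iota$ on the non-zero elements of $R\cap V$, this proves the claim.
\end{proof}

We can now put everything together.

\begin{theorem}\label{main}
Let $X$ be $\N$ or a finitely generated subring of $\C$, and let $S$ and $P$ be non-empty subsets of $\N$.
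\begin{enumerate}
\item[(a)] Every finite colouring of $X$ admits a sequence whose sums with lengths in $S$ are monochromatic, and whose products with lengths in $P$ are monochromatic, if and only if $|S|=1$ or $|P|=1$.
\item[(b)] Every finite colouring of $X$ admits a sequence for which all these sums and products have the same colour if and only if $S=\{1\}$ or $P=\{1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the `if' statements it is enough to work in $\N$. The Finite Sums Theorem gives a sequence whose finite sums are monochromatic, which is all we need when $P=\{1\}$. If $P=\{m\}$, then Ramsey's theorem gives a subsequence whose $m$-products are monochromatic as well. The same argument applies with the operations exchanged.

For the `only if' statements we may assume that $X$ is a ring, replacing $\N$ by $\Z$. In (a), choose $k<l$ in $S$ and $m<n$ in $P$. In (b), choose $k\in S$ and $m\in P$ with $k,m\geq2$. Let $N$ be the largest of the chosen lengths, and embed $X$ in $\Z_p$ for some prime $p>N$. For each of the sizes in Lemma~\ref{sizes}, take the colouring given by Theorem~\ref{parallel} or Theorem~\ref{joint} respectively. The product of these colourings is as required.
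\end{proof}

\section{Ultrafilters of finite order}

We refer to \cite{HS} for background on $\beta\N$. A set $A$ belongs to $u+v$ if and only if $\{x:A-x\in v\}\in u$, and $u\cdot v$ is defined in the same way. We write $\Sigma_k(u)$ for the sum of $k$ copies of $u$, and $u^m$ for the product of $m$ copies.

We need a standard observation, which is the ultrafilter proof of Ramsey's theorem. Let $u$ be non-principal, and suppose that we are given finitely many sets of two kinds: sets $A$ with $A\in\Sigma_k(u)$ for some $k$, and sets $B$ with $B\in u^m$ for some $m$. Then there is a single sequence whose $k$-sums lie in $A$ and whose $m$-products lie in $B$, for all of these sets. To see this, choose the terms one at a time, ensuring that $A-y\in\Sigma_{k-j}(u)$ for every $j$-sum $y$ with $j<k$, that $y\in A$ when $j=k$, and similarly for products. At each step this restricts the next term to a member of $u$. So we may also insist that the $i$th term lies in any prescribed member of $u$.

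\begin{theorem}\label{order}
No non-principal ultrafilter on $\N$ generates a finite semigroup under both addition and multiplication. In particular, if $u$ is an additive idempotent then the ultrafilters $u,u^2,u^3,\ldots$ are all distinct.
\end{theorem}
\begin{proof}
Suppose that $\Sigma_k(u)=\Sigma_l(u)$ and $u^m=u^n$, where $k<l$ and $m<n$. Take the colouring of $\N$ given by Theorem~\ref{parallel}. One colour class belongs to $\Sigma_k(u)$, and one belongs to $u^m$. The observation above then produces a sequence that contradicts Theorem~\ref{parallel}.
\end{proof}

This answers Griffin's question. In the same paper he considered the family $\mathcal F$ of all sets that belong to both $u$ and $u^b$, for some additive idempotent $u$ and some $b\geq2$. He conjectured \cite[Conjecture 1.3]{G} that $\mathcal F$ has the Ramsey property, meaning that if $A\cup B\in\mathcal F$ then $A\in\mathcal F$ or $B\in\mathcal F$. He also noted that this is open for the family $\mathcal F'$ obtained by exchanging the operations. Both statements fail, for a simpler reason than the ones above.

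\begin{proposition}
Neither $\mathcal F$ nor $\mathcal F'$ has the Ramsey property.
\end{proposition}
\begin{proof}
Write $v(x)$ for the $2$-adic valuation of $x$, and $w(x)$ for the number of $1$s in its binary expansion. For $j=1,2$, let $A_j=\{x:w(v(x))=j\}$. By \cite[Lemma 5.11]{HS}, some additive idempotent $u$ contains the set of finite sums of every tail of the sequence $(2^{2^i})$. Then $A_1\in u$ and $A_2\in u^2$, so $A_1\cup A_2\in\mathcal F$.

Suppose that $A_j\in\mathcal F$. An additive idempotent contains $2^i\N$ for every $i$. So for some $b\geq2$ there is a sequence with $v(x_i)\to\infty$ whose terms and $b$-products lie in $A_j$. By passing to a subsequence, we may write $v(x_i)=c+t_i$, where $c\geq0$ is fixed and the $t_i$ are positive, with disjoint binary supports lying beyond those of $c$ and $bc$. Thus $w(t_i)=j-w(c)\geq1$, and looking at a $b$-product gives
\[
j=w(bc)+b\,(j-w(c)).
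\]
If $c=0$ then this says that $j=bj$. If $c\neq0$ then the right-hand side is at least $3$. Both are impossible.

For $\mathcal F'$, let $B_j$ be the set of even $x$ with $w(x)=j$. Some multiplicative idempotent $u$ contains $B_1$, and then $B_2\in u+u$. So $B_1\cup B_2\in\mathcal F'$. On the other hand, a multiplicative idempotent $u$ that contains $B_j$ contains $2\N$, and hence contains $2^i\N$ for every $i$. It follows that $\Sigma_b(u)$ contains $\{x:w(x)=bj\}$, and so does not contain $B_j$ when $b\geq2$.
\end{proof}

\section{Concluding remarks}

The colouring in Theorem~\ref{parallel} has to depend on the lengths. Indeed, given any finite colouring, Ramsey's theorem and the pigeonhole principle yield a sequence with \emph{some} two lengths of sum in one colour and \emph{some} two lengths of product in one colour.

This is relevant to another conjecture of Griffin \cite[Conjecture 1.2]{G}, which we have not been able to settle. It asserts that for every finite colouring of $\N$ there is a $b\geq2$ for which some sequence has its finite sums, and the products of $b$ successive blocks of sums, all of one colour. Theorem~\ref{joint} shows that $b$ cannot be bounded independently of the colouring, either here or in the version with the operations exchanged. But when $b$ is free to vary, Lemma~\ref{digit} is no longer available, and we do not know what to expect.

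It would also be interesting to know how few colours suffice in Theorem~\ref{parallel}, and what happens in positive characteristic. There Lemma~\ref{digit} fails for two lengths that are congruent modulo the characteristic.

\begin{thebibliography}{99}
\bibitem{A} R. Alweiss, Monochromatic sums and products over $\Q$. arXiv:2307.08901.
\bibitem{B} D. W. Boyd, Uniform approximation to Mahler's measure in several variables. \textit{Canadian Mathematical Bulletin}, \textbf{41} (1998), 125--128.
\bibitem{C} J. W. S. Cassels, An embedding theorem for fields. \textit{Bulletin of the Australian Mathematical Society}, \textbf{14} (1976), 193--198.
\bibitem{RW} M. Di Nasso, L. Luperi Baglini, M. Mamino, R. Mennuni and M. Ragosta, Ramsey's witnesses. arXiv:2503.09246.
\bibitem{G} C. Griffin, Infinite sum-product configurations in parallel. arXiv:2605.24751.
\bibitem{FST} N. Hindman, Finite sums from sequences within cells of a partition of $\N$. \textit{Journal of Combinatorial Theory, Series A}, \textbf{17} (1974), 1--11.
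\bibitem{H} N. Hindman, Partitions and pairwise sums and products. \textit{Journal of Combinatorial Theory, Series A}, \textbf{37} (1984), 46--60.
\bibitem{HIL} N. Hindman, M.-R. Ivan and I. Leader, Some new results on monochromatic sums and products in the rationals. \textit{New York Journal of Mathematics}, \textbf{29} (2023), 301--322.
\bibitem{HS} N. Hindman and D. Strauss, \textit{Algebra in the Stone--\v Cech Compactification: Theory and Applications}, 2nd edition. Walter de Gruyter, Berlin (2012).
\bibitem{O} OpenAI, Monochromatic finite sums and products in the positive integers. Preprint (2026), github.com/openai/math.
\bibitem{S} G. L. Smith, Partitions and ($m$ and $n$) sums of products. \textit{Journal of Combinatorial Theory, Series A}, \textbf{72} (1995), 77--94.
\bibitem{Z} Y. Zelenyuk, Elements of finite order in $\beta\N$. \textit{Advances in Mathematics}, \textbf{408} (2022).
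\bibitem{ZZ} H. Zhang and Y. Zhuge, Infinite sets with monochromatic sums and products. arXiv:2612.32334.
\end{thebibliography}
\end{document}
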